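\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbZ{\mathbb{Z}}
\def\ii{\mathrm{i}}
\def\cc{\mathrm{c}}
\def\Alg{\mathbf{Alg}}
\def\QFT{\mathbf{QFT}}
\def\IQFT{\mathbf{IQFT}}
\def\Pair{\mathbf{Pair}}
\def\VV{\mathcal{V}}
\def\EE{\mathcal{E}}
\def\UU{\mathcal{U}}
\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
\def\CCC{\mathfrak{C}}
\def\III{\mathfrak{I}}
\def\KKK{\mathfrak{K}}
\def\intM{\operatorname{int}M}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\res}{res}
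\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator*{\colim}{colim}
\def\sk{\vspace{2mm}}

\title{Algebraic quantum field theory on spacetimes with\\
timelike boundary: Characterization without additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benini, Dappiaggi and Schenkel proved that a quantum field theory on a spacetime $M$ with timelike boundary is presented by a theory on the interior and an ideal of its universal extension, provided that it is additive from the interior. We remove this hypothesis for globally hyperbolic $M$. The geometric input is that every region is the Cauchy development of an interior region together with a part of its edge on $\partial M$. This yields an equivalence between the category of all quantum field theories on $M$ and a category of pairs, each formed by a theory on edged interior regions and an ideal. We then show that an ordinary interior theory and an ideal that is trivial on the interior suffice to present any theory on all regions without edge, and to classify all continuous theories. For locally generated theories, this ideal is generated in arbitrarily small neighborhoods of boundary points, which can fail for the earlier presentation. Our results apply to the Dirichlet Klein-Gordon field on a half space of dimension at least three, which we prove is not additive from the interior.
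\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
An algebraic quantum field theory assigns algebras of observables to spacetime regions, subject to the causality and time-slice axioms. If the spacetime $M$ has a timelike boundary, then the physics in the interior does not determine the theory. One has to say what happens to signals that reach $\partial M$, and the boundary may carry observables of its own. It is natural to ask for a description of all theories on $M$ that separates the interior from the boundary conditions.
\sk

Free models are by now well understood. We mention the Casimir systems of \cite{DNP}, the dynamical boundary fields of \cite{Zahn}, and the recent work on Dirichlet and Robin conditions on curved spacetimes in \cite{CS,CDJ}. On the model-independent side, Sommer \cite{Sommer} related boundary conditions to ideals of a universal algebra. Benini, Dappiaggi and Schenkel \cite{BDS} turned this idea into a characterization theorem. They constructed a universal extension $\ext\AAA$ to $M$ of any theory $\AAA$ on the interior $\intM$, and proved an equivalence
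\begin{equation}\label{eqn:BDS}
\QFT^{\mathrm{add}}(M)\,\simeq\,\IQFT(M)\quad,
\end{equation}
see \cite[Theorem 5.10]{BDS}. On the left are the theories that are \textit{additive from the interior}, i.e.\ generated by the algebras of interior regions. On the right are the pairs $(\AAA,\III)$ for which $\III\subseteq\ext\AAA$ is an ideal that is trivial on the interior. To our knowledge this is still the most general result of its kind.
\sk

The equivalence \eqref{eqn:BDS} has two limitations. First, additivity from the interior is restrictive. We shall see that it fails even for the Dirichlet field on a half space of dimension $m\geq3$. Second, the ideal $\III$ need not be local. It may contain relations between distant parts of the boundary that cannot be seen near any boundary point. The aim of this paper is to overcome both limitations when $M$ is globally hyperbolic.
\sk

The idea is easy to see on the half plane $M=\{x\geq 0\}$. The interior wedge $W=\{x>|t|\}$ contains the slice $t=0$, except for its single boundary point. We call this point the \textit{edge} of $W$. By the time-slice axiom, every observable on $M$ can be localized arbitrarily close to $W$ and its edge. Hence, boundary observables may be regarded as belonging to interior regions that touch the boundary. We define the edge $e(V)\subseteq\partial M$ of an arbitrary region $V$ in causal terms and show that adding it is a closure operation which respects causal disjointness. This leads to the following results.
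\begin{enumerate}
\item[(1)] The category $\QFT(M)$ of \textit{all} theories on $M$ is equivalent to a category of pairs $(\AAA,\III)$. Here $\AAA$ is a theory on interior regions with parts of their edges attached, and $\III$ is a complementary ideal of its universal extension (Theorem \ref{theo:all}). Allowing only empty edges gives back \eqref{eqn:BDS}.

\item[(2)] Every theory $\BBB\in\QFT(M)$ determines a pair $(\AAA_\BBB,\III_\BBB)$ in the original category $\IQFT(M)$, such that $\BBB(V)\cong\ext\AAA_\BBB(V)/\III_\BBB(V)$ for all regions $V$ without edge. Every region is a directed union of such regions. On theories that preserve directed unions, this construction is fully faithful, and we determine its essential image (Theorem \ref{theo:interior}).

\item[(3)] If $\BBB$ satisfies the usual additivity axiom for open covers, which permits boundary observables, then $\III_\BBB$ is generated by its values on arbitrarily small regions at the boundary (Theorem \ref{theo:local}). The same statement for the ideals of \cite{BDS} is false, even for theories that are additive from the interior (Example \ref{ex:nonlocal}).
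\end{enumerate}
Unlike \cite{BDS}, we assume global hyperbolicity. Without any causality condition, (1) and (2) are false, see Remark \ref{rem:sharp}.
\sk

The categorical step in our proofs, Lemma \ref{lem:pairs}, adapts the argument of \cite{BDS} and uses an instance of the adjunctions in \cite{BSW}. What is new is the geometry of edges and the three theorems that it provides. Attributing boundary observables to bulk wedges is reminiscent of Rehren's algebraic holography \cite{Rehren}. Passing between nets on a wedge and nets on the half plane is a step in \cite{CKL}. Both works rely on spacetime symmetries, which we do not assume. Janssen \cite{Janssen} approximates timelike boundaries using Cauchy developments of slices in order to construct linear fields. Observables attached to corners also occur as edge modes in gauge theory, see \cite{FJR} for an algebraic treatment.
\sk

Section \ref{sec:geometry} develops the geometry of edges, and Section \ref{sec:categories} introduces the relevant categories and universal extensions. The characterization theorems are proven in Section \ref{sec:characterization} and the locality of ideals in Section \ref{sec:local}. Section \ref{sec:KG} treats the Klein-Gordon field.


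\section{\label{sec:geometry}Spacetimes with timelike boundary and edges of regions}
Let $M$ be a spacetime with timelike boundary of dimension $m\geq2$. We assume that $M$ is \textit{globally hyperbolic}: each point has arbitrarily small causally convex open neighborhoods, and all sets $J^+(p)\cap J^-(q)$ are compact. We write $\intM=M\setminus\partial M$, while $S^\circ$ and $\overline{S}$ denote the topological interior and closure of $S\subseteq M$. We set $J(S):=J^+(S)\cup J^-(S)$ and $I(S):=I^+(S)\cup I^-(S)$.

By a \textit{curve} we mean an inextensible future directed causal curve, which as in \cite{AFS} is only required to be locally Lipschitz. The \textit{Cauchy development} $D(S)$ is the set of points $p$ such that every curve through $p$ meets $S$. It is immediate that $D$ preserves inclusions and that
\begin{equation}\label{eqn:D}
S\subseteq D(S)=D(D(S))\quad,\qquad J(D(S))=J(S)\quad.
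\end{equation}
We use the following facts from \cite[Theorem 1.1 and Sections 2 and 3]{AFS}, see also \cite{Solis}.
\begin{itemize}
\item[(F1)] In $M$, and in every open subset of $M$, the relation $\ll$ is open, and each of $p\ll q\leq r$ and $p\leq q\ll r$ implies $p\ll r$. Hence, $J^\pm(O)=I^\pm(O)$ is open for $O$ open, and $I^\pm(\overline{S})=I^\pm(S)$.

\item[(F2)] The relation $\leq$ is closed, and $J^+(K)\cap J^-(K')$ is compact for compact $K$ and $K'$.

\item[(F3)] If $\gamma_n$ are curves through points $p_n\to p$, then there is a curve through $p$, all of whose points are limits of points on a subsequence of the $\gamma_n$.

\item[(F4)] Every causally convex open $O\subseteq M$ is globally hyperbolic and splits as $O\cong\bbR\times\Sigma$. The lines $\bbR\times\{x\}$ are timelike and the projection $\tau:O\to\bbR$ is a Cauchy temporal function.
\end{itemize}
We call the level sets $\Sigma_t$ of $\tau$ \textit{slices} of $O$. A curve that meets $O$ meets each slice exactly once, so slices are acausal and $D(\Sigma_t)=D(O)$. By (F4) for $O=M$, each point lies on a timelike curve that is contained either in $\intM$ or in $\partial M$. In particular, $S\subseteq\intM$ implies $D(S)\subseteq\intM$. Finally, (F1) and connectedness give the following principle for causally convex open $O$:
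\begin{equation}\label{eqn:crossing}
\text{A causal segment in $J(O)$ that meets both $J^+(O)$ and $J^-(O)$ meets $O$.}
\end{equation}

A \textit{region} is a causally convex open set $V\subseteq M$ with $D(V)=V$. It is an \textit{interior region} if $V\subseteq\intM$. Finite intersections of regions are regions. We denote the posets of regions and of interior regions by $\VV$ and $\VV_{\mathrm{int}}$. They are the localized categories of \cite[Section 3]{BDS}.\footnote{The curves in \cite{BDS} are piecewise smooth. If $M$ is globally hyperbolic for such curves, then both conventions give the same relation $\leq$, namely the closure of $\ll$, cf.\ \cite[Section 2.4]{AFS}. They also give the same $D(O)$ for causally convex open $O$. Indeed, by \eqref{eqn:crossing} a curve missing $O$ either contains a point outside $J(O)$, or avoids one of the sets $J^\pm(O)$. Both properties imply that the curve misses $O$, and both survive piecewise smooth causal interpolation through suitable points of the curve.}

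\begin{defi}
A \textit{base} is a causally convex subset $S\subseteq M$ such that $S\subseteq D(S)^\circ$.
\end{defi}

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(a)] For a directed family of open sets, $D(\bigcup_\alpha O_\alpha)=\bigcup_\alpha D(O_\alpha)^\circ$. In particular, $D(O)$ is open for $O$ open, and directed unions of regions are regions.
\item[(b)] If $S=\bigcup_\alpha S_\alpha$ is causally convex, then so is $\bigcup_\alpha D(S_\alpha)$.
\item[(c)] The Cauchy development of a base is a region. Relatively open subsets of slices are bases.
\item[(d)] The regions form a basis of the topology of $M$.
\item[(e)] Let $V$ be a region, $\tau$ as in (F4) and $q\in V$. Then $\{p\in V: p\leq q,\ \tau(p)\geq0\}$ is compact.
\end{itemize}
\end{lem}
\begin{proof}
(a): The inclusion $\supseteq$ is clear. Choose an increasing sequence $O_n$ in the family that has the same union. If $p$ lies in no $D(O_n)^\circ$, there are points $p_n\to p$ and curves $\gamma_n$ through $p_n$ that miss $O_n$. The limit curve in (F3) passes through $p$ and misses every $O_n$.
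\sk

(b): Let $x\leq r\leq y$ with $x\in D(S_\alpha)$ and $y\in D(S_\beta)$, and suppose that $r\notin D(S_\alpha)\cup D(S_\beta)$. Take a curve through $r$ that misses $S_\beta$ and replace its future half by one through $y$. The new curve meets $S_\beta$, necessarily in the future of $r$. Hence $r\in J^-(S)$, and similarly $r\in J^+(S)$. It follows that $r\in S\subseteq\bigcup_\alpha D(S_\alpha)$.
\sk

(c): For a base $S$, the set $D(S)=D(D(S)^\circ)$ is open by (a) and causally convex by (b). Now let $S$ be relatively open in a slice $\Sigma_t$ of $O$. It is causally convex because it is acausal. Given $x\in S$, choose a causally convex open $N\subseteq O$ with $x\in N\cap\Sigma_t\subseteq S$, and set $N^\pm:=N\cap\{\pm(\tau-t)>0\}$. The open set $D(N^+)\cap D(N^-)$ contains $x$. Every curve that meets it crosses $\Sigma_t$ inside $N$, so it is contained in $D(S)$.
\sk

(d): Write $M=\bbR\times\Sigma$ and fix $(t,x)\in M$ and $\varepsilon>0$. Choose $z\neq x$ in $\Sigma$ such that $(t-\varepsilon,x')\ll(t,z)\ll(t+\varepsilon,x')$ for $x'=x$. The same holds for all $x'$ in any sufficiently small open neighborhood $S\not\ni z$ of $x$. The region $D(\{t\}\times S)$ lies in $\bbR\times S$ and is disjoint from $J(\{(t,z)\})$. Hence, it lies in $(t-\varepsilon,t+\varepsilon)\times S$.
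\sk

(e): The regions $D(S)$, for $S\subseteq\Sigma_0$ open and relatively compact in $\Sigma_0$, form a directed family. Their union is a region containing $\Sigma_0$, hence it is $V$. If $q\in D(S)$, then the set in question equals $J^+(\overline{S})\cap J^-(q)$, which is compact by (F2).
\end{proof}

The next definition is the key concept of this paper.
\begin{defi}\label{def:edge}
The \textit{edge} $e(V)$ of a region $V$ is the set of points $p\in M\setminus J(V)$ that have an open neighborhood $O$ such that $O\setminus J(V)$ is an acausal subset of $\partial M$. We set
\begin{equation}
\widehat{V}:=V\cup e(V)\quad,\qquad cV:=D(\widehat{V})\quad,
\end{equation}
and call $cV$ the \textit{saturation} of $V$. We call $V$ \textit{edgeless} if $e(V)=\emptyset$.
\end{defi}
Note that $O\setminus J(V)\subseteq e(V)$ for every neighborhood $O$ as in the definition.

\begin{ex}\label{ex:wedge}
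In the half plane $M=\bbR\times[0,\infty)$, consider the interior region $W_s=\{x>|t-s|\}$. One has $M\setminus J(W_s)=\{(s,0)\}$. Hence, $e(W_s)=\{(s,0)\}$ and $cW_s=M$.
\end{ex}

\begin{lem}\label{lem:edge}
Let $V$ be a region and $p\in e(V)$.
\begin{itemize}
\item[(a)] $J^\pm(p)\setminus\{p\}\subseteq J^\pm(V)$. In particular, $p$ is causally related to no other point of $M\setminus J(V)$.
\item[(b)] For each neighborhood $O$ of $p$, the set $D(\widehat{V}\cap O)$ is a neighborhood of $p$. Moreover, $p\in\overline{V}$.
\item[(c)] $V\cup E$ is a base for each relatively open $E\subseteq e(V)$.
\item[(d)] $\widehat{V}\cap U\subseteq\widehat{V\cap U}$ for each region $U$.
\end{itemize}
\end{lem}
\begin{proof}
(a): Let $q\neq p$ lie in $J^+(p)$. By Definition \ref{def:edge}, the points just after $p$ on a causal segment from $p$ to $q$ lie in $J(V)$. They are not in $J^-(V)$, because $p$ is not. Hence, they lie in $J^+(V)$, and so does $q$. The other case is the time reverse.
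\sk

(b): We may assume that $O$ is causally convex, open and as in Definition \ref{def:edge}. The set
\begin{equation}
N:=D\big(O\cap J^+(V)\big)\cap D\big(O\cap J^-(V)\big)
\end{equation}
is open, and it contains $p$ by (a). A curve that meets $N$ has a segment in $O$ that meets both $J^+(V)$ and $J^-(V)$. By \eqref{eqn:crossing}, this segment meets $V$ or $O\setminus J(V)\subseteq e(V)$. Thus $N\subseteq D(\widehat{V}\cap O)$. Through a point of $N\cap\intM$ there is a curve that stays in $\intM$, and this curve must meet $V\cap O$. Since $O$ can be taken arbitrarily small, $p\in\overline{V}$.
\sk

(c): If $x\leq r\leq y$ with $x,y\in V\cup E$ and $r\neq x,y$, then $r\in J^+(V)\cap J^-(V)=V$ by (a). So $V\cup E$ is causally convex. For $p\in E$, apply (b) to a neighborhood $O$ with $O\cap e(V)\subseteq E$.
\sk

(d): Let $p\in e(V)\cap U$. By (b), there is an open set $N$ with $p\in N\subseteq D(\widehat{V}\cap U)$. Let $y\in N\setminus J(V\cap U)$. A timelike curve through $y$ meets $\widehat{V}\cap U$ at some point $x$, and $x\in\overline{V\cap U}$ by (b). If $x\neq y$, then $y\in I(V\cap U)$ by (F1), which is impossible. Hence $y=x$, and so $y\in e(V)$. This shows that $N\setminus J(V\cap U)$ is contained in $e(V)$, which is an acausal subset of $\partial M$ by (a). Since $p\notin J(V\cap U)$, we obtain $p\in e(V\cap U)$.
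\end{proof}

It follows that $cV$ is a region, and that $cV=V$ if and only if $V$ is edgeless. Since $e(V)\subseteq\overline{V}\cap\partial M$, the spacetime $M$ and all regions with closure in $\intM$ are edgeless. From \eqref{eqn:D} and Lemma \ref{lem:edge} (a) we get
\begin{equation}\label{eqn:JcV}
J(cV)=J(V)\cup e(V)\quad.
\end{equation}

\begin{propo}\label{propo:closure}
Let $U$ and $V$ be regions.
\begin{itemize}
\item[(a)] If $U\subseteq V$, then $\widehat{U}\subseteq\widehat{V}$, and hence $cU\subseteq cV$.
\item[(b)] $cV$ is edgeless, i.e.\ $ccV=cV$.
\item[(c)] If $U$ and $V$ are causally disjoint, then so are $cU$ and $cV$.
\item[(d)] For $K$ compact and causally convex, $\langle K\rangle:=D(K)^\circ$ is an edgeless region. The regions $\langle K\rangle$ with $K\subseteq V$ form a directed family with union $V$.
\end{itemize}
\end{propo}
\begin{proof}
(a): Let $p\in e(U)$. If $p\notin J(V)$, then $p\in e(V)$, because $M\setminus J(V)\subseteq M\setminus J(U)$. If $p\in J(V)$, then by Lemma \ref{lem:edge} (a) every curve through $p$ lies in $J(V)$ and meets both $J^+(V)$ and $J^-(V)$. By \eqref{eqn:crossing}, $p\in D(V)=V$.
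\sk

(b): Suppose that $p\in e(cV)$, with a neighborhood $O$ as in Definition \ref{def:edge}. By \eqref{eqn:JcV}, the set $O\setminus J(V)$ is contained in $(O\setminus J(cV))\cup e(V)\subseteq\partial M$. It is acausal by Lemma \ref{lem:edge} (a). Hence $p\in e(V)\subseteq J(cV)$, which is a contradiction.
\sk

(c): The open set $U$ is disjoint from $J(V)$. It is also disjoint from $e(V)$, because otherwise $\partial M$ would contain a non-empty open subset of $M$. By \eqref{eqn:JcV}, $U$ and $cV$ are causally disjoint. Now repeat the argument for the pair $(cV,U)$.
\sk

(d): We first show that $D(K)$ is closed. Let $\tau$ be as in (F4) for $M$, and choose $T$ with $|\tau|<T$ on $K$. A point lies on a curve missing $K$ if and only if it belongs to
\begin{equation}
J^+_{M\setminus K}\big(\{\tau<-T\}\big)\cap J^-_{M\setminus K}\big(\{\tau>T\}\big)\quad.
\end{equation}
This set is open, by (F1) for $M\setminus K$.

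The set $D(K)$ is causally convex by Lemma \ref{lem:basic} (b), and so is its interior by (F1). The set $D(\langle K\rangle)$ is open and contained in $D(K)$, hence $\langle K\rangle$ is a region. Its edge lies in $\overline{\langle K\rangle}\subseteq D(K)$, so the open set $c\langle K\rangle$ is contained in $D(K)$ as well. Thus $c\langle K\rangle=\langle K\rangle$. The last claim holds because every compact $K_0\subseteq V$ lies in the compact and causally convex set $J^+(K_0)\cap J^-(K_0)\subseteq V$.
\end{proof}

We can now show that every region is recovered from an interior region and its edge.
\begin{propo}\label{propo:slice}
Let $\Sigma$ be a slice of a region $V$, and set $W:=D(\Sigma\cap\intM)$ and $E:=\Sigma\cap\partial M$. Then $W\subseteq V$ is an interior region and
\begin{equation}
E=e(W)\cap V\quad,\qquad D(W\cup E)=V\quad,\qquad cW=cV\quad,\qquad e(V)\subseteq e(W)\quad.
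\end{equation}
\end{propo}
\begin{proof}
By Lemma \ref{lem:basic} (c), $W$ is an interior region. Since $\Sigma\cap\intM$ is dense in $\Sigma$, we have $V\setminus\Sigma\subseteq I(\Sigma)=I(\Sigma\cap\intM)\subseteq J(W)$. On the other hand, $E$ is disjoint from $J(W)=J(\Sigma\cap\intM)$, because $\Sigma$ is acausal. Therefore $V\setminus J(W)=E$. This is an acausal subset of $\partial M$, so $E=e(W)\cap V$.

The second identity follows from $\Sigma\subseteq W\cup E\subseteq V$. It gives $W\subseteq V\subseteq cW$, hence $cW=cV$ by Proposition \ref{propo:closure} (a) and (b). Finally, a point of $e(V)$ lies in $cV=cW$ but not in $J(W)$, so it lies in $e(W)$ by \eqref{eqn:JcV}.
\end{proof}


\section{\label{sec:categories}Categories of quantum field theories and universal extensions}
Let $\Alg$ be the category of associative and unital $\ast$-algebras over $\bbC$. Let $\EE$ be any family of subsets of $M$ whose Cauchy developments are regions, ordered by inclusion.

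\begin{defi}
A \textit{quantum field theory on $\EE$} is a functor $\AAA:\EE\to\Alg$ such that the images of $\AAA(S_1)$ and $\AAA(S_2)$ in $\AAA(S)$ commute whenever $S_1,S_2\subseteq S$ are causally disjoint. With natural transformations as morphisms, these form a category $\QFT(\EE)$.
\end{defi}

The categories of \cite{BDS} are $\QFT(M):=\QFT(\VV)$ and $\QFT(\intM):=\QFT(\VV_{\mathrm{int}})$. The time-slice axiom is built in, since regions are stable under $D$, see \cite[Theorem 3.6]{BDS}. An \textit{ideal} $\III\subseteq\BBB$ of $\BBB\in\QFT(M)$ is a family of two-sided $\ast$-ideals $\III(V)\subseteq\BBB(V)$ that is preserved by the maps $\BBB(V)\to\BBB(V')$. Kernels of morphisms are ideals, and quotients by ideals are theories.
\sk

By \eqref{eqn:D}, the formula $\Res\BBB(S):=\BBB(D(S))$ defines a functor $\Res:\QFT(M)\to\QFT(\EE)$. Conversely, let $\AAA\in\QFT(\EE)$ and $V\in\VV$. We define $\Ext\AAA(V)$ as the universal algebra with morphisms $\iota_S:\AAA(S)\to\Ext\AAA(V)$, for all $S\in\EE$ with $S\subseteq V$, such that
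\begin{itemize}
\item $\iota_{S'}\circ\AAA(S\subseteq S')=\iota_S$ whenever $S\subseteq S'$, and
\item the images of $\iota_{S_1}$ and $\iota_{S_2}$ commute whenever $S_1$ and $S_2$ are causally disjoint.
\end{itemize}
This defines a theory $\Ext\AAA\in\QFT(M)$, the \textit{universal extension} of $\AAA$. A morphism $\Ext\AAA\to\BBB$ is a family of morphisms $\AAA(S)\to\BBB(V)$ that is natural in $S\subseteq V$, the commutation relations being automatic. Since $S\subseteq V$ if and only if $D(S)\subseteq V$, such a family is the same as a morphism $\AAA\to\Res\BBB$. Hence, $\Ext$ is left adjoint to $\Res$. This is an operadic left Kan extension in the sense of \cite{BSW}. We denote the counit by $\epsilon_\BBB:\Ext\Res\BBB\to\BBB$.

For $\EE=\VV_{\mathrm{int}}$ we write $\ext\dashv\res$. By uniqueness of adjoints, this is the adjunction of \cite[Section 4]{BDS}.

\begin{defi}
An ideal $\III\subseteq\Ext\AAA$ is \textit{complementary} if, for every $S\in\EE$, the map
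\begin{equation}
\AAA(S)\longrightarrow\Ext\AAA(D(S))\big/\III(D(S))
\end{equation}
induced by $\iota_S$ is bijective. We denote by $\Pair(\EE)$ the category of pairs $(\AAA,\III)$ with $\AAA\in\QFT(\EE)$ and $\III\subseteq\Ext\AAA$ complementary. Its morphisms are the morphisms $\kappa:\AAA\to\AAA'$ such that $\Ext\kappa$ maps $\III$ into $\III'$.
\end{defi}

If $S\in\EE$ is itself a region, then it is the largest member of $\EE$ inside $D(S)$. In this case $\Ext\AAA(S)=\AAA(S)$, and the condition at $S$ reads $\III(S)=0$. For $\EE=\VV_{\mathrm{int}}$, it follows that $\ext$ is fully faithful and that complementary means trivial on the interior. Thus $\Pair(\VV_{\mathrm{int}})$ is the category $\IQFT(M)$ of \cite{BDS}.
\sk

We call $\BBB\in\QFT(M)$ \textit{$\EE$-generated} if each $\BBB(V)$ is generated by the images of the algebras $\BBB(D(S))$, for $S\in\EE$ with $S\subseteq V$. For $\EE=\VV_{\mathrm{int}}$, this is \textit{additivity from the interior}. The following lemma needs no causality condition on $M$, and for $\EE=\VV_{\mathrm{int}}$ it is \eqref{eqn:BDS}.

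\begin{lem}\label{lem:pairs}
The functors $(\AAA,\III)\mapsto\Ext\AAA/\III$ and $\BBB\mapsto(\Res\BBB,\ker\epsilon_\BBB)$ form an equivalence between $\Pair(\EE)$ and the full subcategory of $\EE$-generated theories in $\QFT(M)$.
\end{lem}
\begin{proof}
Universal extensions and their quotients are $\EE$-generated by construction. If $\BBB$ is $\EE$-generated, then $\epsilon_\BBB$ is surjective on every region, so it induces a natural isomorphism $\Ext\Res\BBB/\ker\epsilon_\BBB\cong\BBB$. On the region $D(S)$, the composite $\epsilon_\BBB\circ\iota_S$ is the identity of $\BBB(D(S))$. Hence, $\ker\epsilon_\BBB$ is complementary.

Conversely, let $(\AAA,\III)\in\Pair(\EE)$, and let $\pi:\Ext\AAA\to\BBB:=\Ext\AAA/\III$ be the projection. Its adjunct $\theta:\AAA\to\Res\BBB$ has components $\pi\circ\iota_S$, so it is an isomorphism by complementarity. Since $\pi=\epsilon_\BBB\circ\Ext\theta$, the isomorphism $\Ext\theta$ maps $\III$ onto $\ker\epsilon_\BBB$. Thus $\theta$ is an isomorphism of pairs, and it is natural in $(\AAA,\III)$.
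\end{proof}


\section{\label{sec:characterization}Characterization of boundary quantum field theories}
We first characterize all theories on $M$, with no hypothesis on the theory.

\begin{defi}
An \textit{edged interior region} is a set $W\cup E$, where $W$ is an interior region and $E\subseteq e(W)$ is relatively open. We denote the family of these sets by $\EE_M$.
\end{defi}
Their Cauchy developments are regions, by Lemmas \ref{lem:edge} (c) and \ref{lem:basic} (c). An edged interior region contains no open piece of the boundary. It meets $\partial M$ only in the acausal set $E$.

\begin{theo}\label{theo:all}
Let $M$ be a globally hyperbolic spacetime with timelike boundary. The functors $\BBB\mapsto(\Res\BBB,\ker\epsilon_\BBB)$ and $(\AAA,\III)\mapsto\Ext\AAA/\III$ define an equivalence of categories
\begin{equation}
\QFT(M)\,\simeq\,\Pair(\EE_M)\quad.
\end{equation}
For every pair $(\AAA,\III)$ and every interior region $W$, one has $\Ext\AAA(W)=\AAA(W)$ and $\III(W)=0$.
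\end{theo}
\begin{proof}
By Proposition \ref{propo:slice}, every region $V$ equals $D(S)$ for some $S\in\EE_M$ with $S\subseteq V$. Hence, every theory is $\EE_M$-generated and Lemma \ref{lem:pairs} applies. The last claim holds because $\VV_{\mathrm{int}}\subseteq\EE_M$.
\end{proof}

\begin{rem}
The last claim is the F-locality property \cite{Kay} of the extension. To interpret the two entries of a pair, consider the sets $S_s=\widehat{W_s}$ in Example \ref{ex:wedge}. The algebra $\AAA(S_s)$ contains all observables at time $s$, including those on the boundary. For $s\neq s'$, no member of $\EE_M$ contains both $S_s$ and $S_{s'}$, so $\AAA$ specifies no evolution from one to the other. A complementary ideal supplies this evolution through the isomorphisms $\AAA(S_s)\cong\Ext\AAA(M)/\III(M)\cong\AAA(S_{s'})$.
\end{rem}

Our next goal is to dispense with the sets $E$ and use only the data of \cite{BDS}. For $\BBB\in\QFT(M)$, we set
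\begin{equation}
\BBB^c(V):=\BBB(cV)\quad.
\end{equation}
By Proposition \ref{propo:closure} (a) and (c), this is again a theory on $M$. The inclusions $V\subseteq cV$ define a natural morphism $\BBB\to\BBB^c$, which is the identity on edgeless regions. We call $\BBB$ \textit{saturated} if this morphism is an isomorphism. By Proposition \ref{propo:closure} (b), $\BBB^c$ is always saturated. We associate to $\BBB$ the pair
\begin{equation}\label{eqn:pair}
\AAA_\BBB:=\res\BBB^c\quad,\qquad\III_\BBB:=\ker\big(\epsilon_{\BBB^c}:\ext\AAA_\BBB\to\BBB^c\big)\quad.
\end{equation}
Note that $\AAA_\BBB(W)=\BBB(W)$ whenever $\overline{W}\subseteq\intM$.

\begin{defi}\label{def:split}
\begin{itemize}
\item[(i)] A pair $(\AAA,\III)\in\IQFT(M)$ is \textit{split} if $\AAA(W)\to\ext\AAA(V)/\III(V)$ is bijective for all inclusions $W\subseteq V$ of regions with $W$ interior and $cW=cV$.
\item[(ii)] $\BBB\in\QFT(M)$ is \textit{continuous} if $\colim_\alpha\BBB(V_\alpha)\to\BBB(\bigcup_\alpha V_\alpha)$ is bijective for all directed families of regions $V_\alpha$.
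\item[(iii)] $\AAA\in\QFT(\intM)$ is \textit{edge-continuous} if $\colim_\alpha\AAA(W\cap U_\alpha)\to\AAA(W)$ is bijective for all interior regions $W$ and all directed families of regions $U_\alpha$ that cover $\widehat{W}$.
\end{itemize}
\end{defi}
Continuity says that observables and their relations have compact support, which may meet the boundary. It is a version for nets on $M$ of the property called additivity in \cite{BPS}, see also \cite{BGS}.

\begin{theo}\label{theo:interior}
Let $M$ be a globally hyperbolic spacetime with timelike boundary.
\begin{itemize}
\item[(a)] Saturated theories are additive from the interior. Under \eqref{eqn:BDS}, they correspond precisely to the split pairs.
\item[(b)] For every $\BBB\in\QFT(M)$, the pair \eqref{eqn:pair} is a split object of $\IQFT(M)$, and $\ext\AAA_\BBB/\III_\BBB\cong\BBB^c$. In particular,
\begin{equation}
\BBB(V)\,\cong\,\ext\AAA_\BBB(V)\big/\III_\BBB(V)
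\end{equation}
for all edgeless regions $V$, naturally in $V$ and $\BBB$.
\item[(c)] The functor $\BBB\mapsto(\AAA_\BBB,\III_\BBB)$ is an equivalence from the full subcategory of continuous theories to the full subcategory of $\IQFT(M)$ of split pairs $(\AAA,\III)$ with $\AAA$ edge-continuous. A quasi-inverse assigns to $(\AAA,\III)$ the theory
\begin{equation}
V\,\longmapsto\,\colim_{K\subseteq V}\ \ext\AAA(\langle K\rangle)\big/\III(\langle K\rangle)\quad,
\end{equation}
where $K$ runs over the compact and causally convex subsets of $V$.
\end{itemize}
\end{theo}
\begin{proof}
(a): Let $\CCC$ be saturated, and let $W\subseteq V$ with $W$ interior and $cW=cV$. In the sequence $\CCC(W)\to\CCC(V)\to\CCC(cV)=\CCC(cW)$, the second map and the composite are bijective. Hence, so is the first map. By Proposition \ref{propo:slice}, every $V$ contains such a $W$. So $\CCC$ is additive from the interior, and its pair is split.

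Conversely, let $(\AAA,\III)$ be split and $\CCC:=\ext\AAA/\III$. Given $V$, choose $W$ as in Proposition \ref{propo:slice}. The regions $W\subseteq V\subseteq cV$ have the same saturation, so both $\AAA(W)\to\CCC(V)$ and $\AAA(W)\to\CCC(cV)$ are bijective. Hence, $\CCC$ is saturated.
\sk

(b): Apply (a) to $\BBB^c$.
\sk

(c): If a directed family of regions $U_\alpha$ covers $\widehat{W}$, then
\begin{equation}\label{eqn:exhaust}
cW=\bigcup_\alpha c(W\cap U_\alpha)\quad.
\end{equation}
Indeed, the right-hand side is contained in $cW$, it is a region by Lemma \ref{lem:basic} (a), and it contains $\widehat{W}$ by Lemma \ref{lem:edge} (d). It follows that $\AAA_\BBB$ is edge-continuous whenever $\BBB$ is continuous. In view of (a), it remains to show that $\BBB\mapsto\BBB^c$ is an equivalence from continuous theories to saturated theories $\CCC$ with $\res\CCC$ edge-continuous.

For such a theory $\CCC$, define $\CCC^\flat(V):=\colim_{K\subseteq V}\CCC(\langle K\rangle)$. The colimit is directed, so $\CCC^\flat$ inherits the causality axiom from $\CCC$. It is continuous, because a compact subset of a directed union of regions lies in one of them. If $\BBB$ is continuous, then Proposition \ref{propo:closure} (d) gives a natural isomorphism
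\begin{equation}
(\BBB^c)^\flat(V)=\colim_{K\subseteq V}\BBB(\langle K\rangle)\cong\BBB(V)\quad.
\end{equation}

For the other composite, we claim that the canonical morphism $\CCC^\flat\to\CCC$ is bijective on every edgeless region $V$. Choose an interior region $W\subseteq V$ with $cW=V$. For $K\subseteq V$, set $V_K:=c(W\cap\langle K\rangle)$. Then $V_K\subseteq\langle K\rangle$, because $\langle K\rangle$ is edgeless. The regions $\langle K\rangle$ cover $\widehat{W}\subseteq V$, so the $V_K$ exhaust $V$ by \eqref{eqn:exhaust}. Each $K$ therefore lies in some $V_{K'}$, and then $\langle K\rangle\subseteq V_{K'}$. Hence, the two families are mutually cofinal and
\begin{equation}
\CCC^\flat(V)\cong\colim_{K\subseteq V}\CCC(V_K)\cong\colim_{K\subseteq V}\CCC(W\cap\langle K\rangle)\cong\CCC(W)\cong\CCC(V)\quad.
\end{equation}
The second and fourth steps use that $\CCC$ is saturated, and the third uses edge-continuity. All four isomorphisms commute with the canonical maps to $\CCC(V)$, which proves the claim. We obtain natural isomorphisms $(\CCC^\flat)^c\cong\CCC^c\cong\CCC$.
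\end{proof}

\begin{rem}\label{rem:sharp}
A quotient of $\ext\AAA$ is always additive from the interior. For a theory $\BBB$ without this property, no pair in $\IQFT(M)$ can therefore give an isomorphism as in (b) on all regions. The price of including such theories is that $\AAA_\BBB$ records boundary observables on regions with an edge, where it may differ from $\res\BBB$.

Some causality condition on $M$ is also necessary. On the strip $(\bbR/\bbZ)\times[0,1]$ with periodic time, the only regions are $\emptyset$ and $M$, and both are edgeless. All universal extensions from the interior are then commutative, while $\BBB(M)$ can be any algebra.
\end{rem}


\section{\label{sec:local}Locality of the ideals}
A boundary condition should be something that can be specified near each boundary point. We now prove that the ideals $\III_\BBB$ have this property. The hypothesis is the usual additivity axiom for open covers, cf.\ \cite{Fewster}, which we rename to avoid confusion.

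\begin{defi}
A theory $\BBB\in\QFT(M)$ is \textit{locally generated} if, for each causally convex open set $O$ and each non-empty family of causally convex open sets $O_\alpha$ with union $O$, the images of the algebras $\BBB(D(O_\alpha))$ generate $\BBB(D(O))$.
\end{defi}
The sets $O_\alpha$ may meet $\partial M$, so this does not exclude boundary observables.

\begin{lem}\label{lem:generation}
Let $\BBB$ be locally generated.
\begin{itemize}
\item[(a)] If a base $S$ is the union of bases $S_\alpha$, then the images of the $\BBB(D(S_\alpha))$ generate $\BBB(D(S))$.
\item[(b)] If $X$ is a region and the regions $U_\alpha$ cover $\widehat{X}$, then the images of the $\BBB(c(X\cap U_\alpha))$ generate $\BBB(cX)$.
\end{itemize}
\end{lem}
\begin{proof}
(a): The set $O:=\bigcup_\alpha D(S_\alpha)$ is open, it is causally convex by Lemma \ref{lem:basic} (b), and $D(O)=D(S)$.

(b): By Lemma \ref{lem:edge} (d) and Proposition \ref{propo:closure} (a), the base $\widehat{X}$ is the union of the bases $\widehat{X\cap U_\alpha}$. Now apply (a).
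\end{proof}

\begin{theo}\label{theo:local}
Let $\BBB\in\QFT(M)$ be locally generated, and let $\UU$ be any family of open subsets of $M$ that covers $\partial M$. Then, for every region $V$, the two-sided ideal $\III_\BBB(V)\subseteq\ext\AAA_\BBB(V)$ is generated by the images of the ideals $\III_\BBB(U)$, where $U\subseteq V$ runs over the regions contained in a member of $\UU$.
\end{theo}
\begin{proof}
Let $\III'\subseteq\III_\BBB$ be the ideal generated in this way, and set $\CCC:=\ext\AAA_\BBB/\III'$. We must show that the canonical map $\CCC(V)\to\BBB(cV)$ is injective.

Call a region \textit{small} if it is interior or contained in a member of $\UU$. Subregions of small regions are small, and by Lemma \ref{lem:basic} (d) the small regions form a basis of the topology. On a small region $X$ we have $\III'(X)=\III_\BBB(X)$, hence $\CCC(X)=\BBB(cX)$, naturally in $X$. Fix $V$. For small $X\subseteq V$, let $F(X)$ denote the image of $\CCC(X)$ in $\CCC(V)$. Then $F$ preserves inclusions, and we have the following rule.
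\begin{itemize}
\item[($\ast$)] Let $Y$ and $X_\alpha$ be subregions of one small region $Z\subseteq V$. Suppose that the image of $\BBB(cY)$ in $\BBB(cZ)$ lies in the subalgebra generated by the images of the $\BBB(cX_\alpha)$. Then $F(Y)$ lies in the subalgebra generated by the $F(X_\alpha)$.
\end{itemize}
Choose $\tau:V\to\bbR$ as in (F4) and set $W_0:=D(\Sigma_0\cap\intM)$. We call $p\in\widehat{V}$ \textit{good} if there is a small region $U\ni p$ with $F(V\cap U)\subseteq F(W_0)$, and we call such a $U$ a \textit{witness} for $p$. The good points form a relatively open subset of $\widehat{V}$.
\sk

\textit{Step 1: All points of $\Sigma_0\cup e(V)$ are good.} Such a point $p$ lies in $\widehat{W_0}$ by Proposition \ref{propo:slice}. Take a small region $U\ni p$ and set $U':=U\cap c(W_0\cap U)$. By Lemma \ref{lem:edge} (d), $U'$ is a small region containing $p$. We have $c(V\cap U')\subseteq c(W_0\cap U)$. Applying ($\ast$) with $Z=V\cap U$ gives $F(V\cap U')\subseteq F(W_0\cap U)\subseteq F(W_0)$.
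\sk

\textit{Step 2: All points of $V$ are good.} Suppose that $p\in V$ is not good. By Step 1 and time reversal, we may assume $\tau(p)>0$. By Lemma \ref{lem:basic} (e), the points of $V\cap J^-(p)$ with $\tau\geq0$ that are not good form a non-empty compact set. Let $q$ minimize $\tau$ on this set. Then $\tau(q)>0$, and all points of $V\cap J^-(q)$ with $0\leq\tau<\tau(q)$ are good.

Choose a small region $Z$ with $q\in Z\subseteq V$. The points of $(V\cap J^-(q))\setminus Z$ with $\tau\geq0$ form a compact set on which $\tau<\tau(q)$. Hence, there is $t\in[0,\tau(q))$ such that $J^-(q)\cap\Sigma_t\subseteq Z$. Let $S$ be the set of good points of $\Sigma_t\cap Z$. It is relatively open in $\Sigma_t$ and contains $J^-(q)\cap\Sigma_t$. Thus $S$ is a base and $q\in D(S)\subseteq Z$.

Choose a witness $U_x$ for each $x\in S$. By Proposition \ref{propo:closure} (d), we can also choose an edgeless region $Y$ with $q\in Y\subseteq D(S)$. The map $\BBB(cY)=\BBB(Y)\to\BBB(cZ)$ factors through $\BBB(D(S))$. By Lemma \ref{lem:generation} (a), the latter algebra is generated by the images of the $\BBB(D(S\cap U_x))$, and $D(S\cap U_x)\subseteq Z\cap U_x$. By ($\ast$), $F(Y)$ lies in the subalgebra generated by the $F(Z\cap U_x)\subseteq F(W_0)$. So $Y$ is a witness for $q$, which is a contradiction.
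\sk

\textit{Step 3: Conclusion.} Let $W\subseteq V$ be an interior region. Since $\widehat{W}\subseteq\widehat{V}$, Steps 1 and 2 show that $\widehat{W}$ is covered by witnesses $U_\alpha$. By Lemma \ref{lem:generation} (b) and ($\ast$) with $Z=W$, the algebra $F(W)$ is generated by the $F(W\cap U_\alpha)\subseteq F(W_0)$. The algebras $F(W)$ generate $\CCC(V)$, so $F(W_0)=\CCC(V)$. Thus the first map in
\begin{equation}
\BBB(cW_0)=\CCC(W_0)\longrightarrow\CCC(V)\longrightarrow\BBB(cV)
\end{equation}
is surjective. The composite is the identity, because $cW_0=cV$. Hence, the second map is injective.
\end{proof}

The following example shows that this is a new property also for the theories covered by \cite{BDS}.
\begin{ex}\label{ex:nonlocal}
Let $M=\bbR\times[0,\pi]$ be the flat strip. For $\theta\in S^1=\bbR/2\pi\bbZ$, let $\gamma_\theta$ be the reflected light ray $x=\operatorname{dist}(t-\theta,2\pi\bbZ)$. For $O\subseteq M$ open, let $R(O)\subseteq S^1$ be the open set of those $\theta$ for which $\gamma_\theta$ meets $O$. Let $\BBB_0(V)$ be the symmetric algebra of $C^\infty_\cc(R(V),\bbC)$, with involution given by complex conjugation. Define $\BBB(V):=\BBB_0(V)$ if $R(V)\neq S^1$. If $R(V)=S^1$, let $\BBB(V)$ be the quotient of $\BBB_0(V)$ by the ideal generated by the constant function, regarded as an element of degree one.

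We have $R(D(O))=R(O)=R(O\cap\intM)$. Using partitions of unity on $S^1$, it follows that both theories are locally generated and additive from the interior.

For an interior region $W$, the line $x=0$ contains a point outside $J(W)$ by \eqref{eqn:crossing}. The ray through this point misses $W$, so $R(W)\neq S^1$. Hence, $\res\BBB=\res\BBB_0$. The two theories also agree on all regions of sufficiently small diameter. The ideals $\ker\epsilon_{\BBB_0}\subseteq\ker\epsilon_\BBB$ of $\ext\res\BBB$ therefore agree on such regions, but they differ on $M$. Thus the ideal $\ker\epsilon_\BBB$ that \eqref{eqn:BDS} assigns to $\BBB$ is not generated near boundary points. In our presentation \eqref{eqn:pair}, the global relation is part of $\AAA_\BBB$.
\end{ex}


\section{\label{sec:KG}Example: Free Klein-Gordon theory}
We conclude with a standard model that is covered by our theorems but not by \eqref{eqn:BDS}. Let $M=\{x\geq0\}$ be a half space in Minkowski spacetime $\bbR^m$, and let $P=\partial_t^2-\Delta+\mu^2$ with mass $\mu\geq0$.

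\subsection*{Definition by the method of images:}
Let $\KKK$ be the Klein-Gordon algebra of $\bbR^m$. It is generated by Hermitian elements $\Phi(f)$, linear in $f\in C^\infty_\cc(\bbR^m,\bbR)$, subject to $\Phi(Pf)=0$ and the canonical commutation relations. For $O\subseteq M$, let $\widetilde{O}\subseteq\bbR^m$ be its preimage under the folding map $x\mapsto|x|$. Following the method of images in \cite{DNP}, we define the Dirichlet theory by letting $\BBB(V)\subseteq\KKK$ be the subalgebra generated by the $\Phi(f)$ with $f\in C_\cc^\infty(\widetilde{V},\bbR)$ odd in $x$.

Folding sends curves in $\bbR^m$ to curves in $M$. Hence, $O\mapsto\widetilde{O}$ preserves causal convexity and causal disjointness, and $\widetilde{D(O)}\subseteq D(\widetilde{O})$. In particular, $\BBB\in\QFT(M)$. It is continuous because test functions have compact support.

It is also locally generated. Let $O=\bigcup_\alpha O_\alpha$ be causally convex and open, and let $f$ be odd and supported in $\widetilde{D(O)}$. By the time-slice property on $\bbR^m$, see \cite{BGP}, we can write $f=g+Ph$ with test functions $g$ and $h$, where $g$ is supported in $\widetilde{O}$. Taking odd parts, we may assume that $g$ is odd. An even partition of unity then splits $g$ into odd functions supported in the sets $\widetilde{O_\alpha}$.

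\subsection*{Failure of additivity from the interior:}
We use exact Gaussian beams of the type known as focus wave modes \cite{Brittingham}. Testing against waves concentrated near a ray is a classical idea, see \cite{Ralston}.

\begin{propo}\label{propo:KG}
For $m\geq3$ and any mass $\mu\geq0$, let $V$ be a region that meets $\partial M$. Then $\BBB(V)$ is not generated by the algebras of the interior regions in $V$.
\end{propo}
\begin{proof}
Use coordinates $(t,y,z,x)$ with $z\in\bbR^{m-3}$, such that $V$ contains the origin. Set $a=t-y$ and $b=t+y$, so that $P=4\partial_a\partial_b-\Delta_z-\partial_x^2+\mu^2$. For $\lambda>0$ and $s:=1+\ii b$, the function $\varphi=s^{-1/2}e^{-\lambda x^2/s}$ satisfies $-4\ii\lambda\,\partial_b\varphi=\partial_x^2\varphi$. So does $\partial_x\varphi$. Hence,
\begin{equation}
u_\lambda:=e^{-\ii\lambda a}\,e^{-\ii\mu^2b/(4\lambda)}\,x\,s^{-3/2}\,e^{-\lambda x^2/s}
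\end{equation}
solves $Pu_\lambda=0$. It obeys the bound $|u_\lambda|\leq|x|\,e^{-\lambda x^2/(1+b^2)}$.

Let $f:=h(a)\,k(b,z)\,x\,\chi(x)$, where $h\neq0$, $k$ and $\chi$ are real test functions, $\int k\neq0$, and $\chi$ is even with $\chi(0)=1$. We choose their supports so small that $\Phi(f)\in\BBB(V)$. Suppose that $\Phi(f)$ lies in the subalgebra generated by the interior regions. We claim that
\begin{equation}\label{eqn:decomposition}
f=g+Pw
\end{equation}
for test functions $g$ and $w$, with $g$ supported in $\{x\neq0\}$. Otherwise there is a real linear functional $\ell$ on test functions that vanishes on all such sums and has $\ell(f)=1$. The automorphism of $\KKK$ given by $\Phi(\,\cdot\,)\mapsto\Phi(\,\cdot\,)+\ell(\,\cdot\,)\,1$ then fixes the subalgebra pointwise but moves $\Phi(f)$, which is impossible.

By \eqref{eqn:decomposition} and the bound on $u_\lambda$, we have $\int fu_\lambda=\int gu_\lambda=O(e^{-\delta\lambda})$ as $\lambda\to\infty$, for some $\delta>0$. On the other hand, set $\hat{h}(\lambda):=\int h(a)\,e^{-\ii\lambda a}\,da$. Substituting $x=\xi/\sqrt{\lambda}$, and using dominated convergence and $\int\xi^2e^{-\xi^2/s}\,d\xi=\frac{\sqrt{\pi}}{2}\,s^{3/2}$, we find
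\begin{equation}
\int fu_\lambda=\hat{h}(\lambda)\,\lambda^{-3/2}\,\Big(\frac{\sqrt{\pi}}{4}\int k\,db\,dz+o(1)\Big)\quad.
\end{equation}
So $\hat{h}$ decays exponentially as $\lambda\to\infty$, and also as $\lambda\to-\infty$ because $h$ is real. Then $h$ is real analytic with compact support, which contradicts $h\neq0$.
\end{proof}

\begin{rem}
That Dirichlet theories may fail to be additive from the interior was suggested in \cite[Example 6.7]{BDS}. It is also stated there, without proof, that the massless half space model in even dimension $m\geq4$ is an exception. Proposition \ref{propo:KG} shows that the interior observables generate a proper subalgebra in this case too.

Nevertheless, Theorem \ref{theo:interior} (c) recovers the whole Dirichlet theory from the pair $(\AAA_\BBB,\III_\BBB)\in\IQFT(M)$. On regions with closure in $\intM$, the theory $\AAA_\BBB$ agrees with $\BBB$. To each wedge $\{x>|t-t_0|\}$ it assigns the full algebra $\BBB(M)$. By Theorem \ref{theo:local}, all relations needed to pass from $\ext\AAA_\BBB$ to the Dirichlet dynamics can be imposed in arbitrarily small neighborhoods of the points of $\partial M$.
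\end{rem}


\end{document}
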